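\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\PP{\mathbb P}
\newcommand\Oc{\mathcal O}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Fc{\mathcal F}
\newcommand\Hc{\mathcal H}
\newcommand\Ic{\mathcal I}
\newcommand\Kc{\mathcal K}
\newcommand\Lc{\mathcal L}
\newcommand\Qc{\mathcal Q}
\newcommand\Zc{\mathcal Z}
\newcommand\af{\mathfrak a}
\newcommand\mf{\mathfrak m}
\newcommand\Wedge{{\textstyle\bigwedge}}
\DeclareMathOperator\reg{reg}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Fr{Fr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Hilb{Hilb}

\begin{document}

\title[Regularity of smooth surfaces in positive characteristic]{Generic projections and the Eisenbud--Goto bound for smooth surfaces in positive characteristic}
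\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Eisenbud--Goto conjecture for smooth surfaces in every characteristic $p\geq 11$: a smooth nondegenerate surface of degree $d$ in $\PP^r$ is $(d-r+3)$-regular. The proof over the complex numbers, due to Lazarsfeld, uses Kodaira vanishing and the fact that the fibers of a generic projection to $\PP^3$ have length at most three. We replace the first by a slope argument on a hyperplane section. Fibers of arbitrary length are then handled by a Brian\c{c}on--Skoda theorem for ideals of squarefree products. For $p\leq 7$ we obtain the bound under numerical conditions on $d$ and $r$.
\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo--Mumford regularity of a projective variety $X\subset\PP^r$ controls the degrees of its equations and of their syzygies. It is the least integer $m$ such that $H^i(\PP^r,\Ic_X(m-i))=0$ for all $i>0$. Eisenbud and Goto \cite{EG} conjectured that a nondegenerate variety over an algebraically closed field satisfies
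$$\reg X\leq \deg X-\operatorname{codim}X+1 .$$
Gruson, Lazarsfeld and Peskine \cite{GLP} proved this inequality for curves, in all characteristics. It is false for singular varieties \cite{MP}, and already for singular surfaces \cite{HK}. For smooth complex surfaces it was established in 1987 by Lazarsfeld \cite{Laz}, who completed work of Pinkham \cite{Pin}.

This paper deals with smooth surfaces in characteristic $p>0$. We prove that, for $p\geq 11$, every smooth nondegenerate surface of degree $d$ in $\PP^r$ satisfies $\reg X\leq d-r+3$ (Theorem \ref{thm:main}). Nothing is assumed about the cohomology of the surface, its Gauss map or its secant lines. Our result is only partial for the four remaining primes. There we need $d\geq 300(r-3)$ and, if $p\leq 3$, that $p$ does not divide $d-r+3$.

\medskip

Lazarsfeld projects the surface to $\PP^3$ and studies the equations of degree at most two in the eliminated variables. His construction is also behind the bounds of Kwak \cite{Kwak} in higher dimension and of Niu \cite{Niu} for surfaces with mild singularities, all in characteristic zero. A characteristic-free bound for scrolls was given by Niu and Park \cite{NP}. Two steps of \cite{Laz} depend on the characteristic. The first is the vanishing of $H^1(X,\Oc_X(-1))$, and Kodaira vanishing is not available for surfaces in characteristic $p$ \cite{Ray78}. The second is that the fibers of a generic projection have length at most three. This is false in characteristic $p$. For instance, if $X\subset\PP^4$ is cut out by two forms $\sum a_iz_i^{q+1}$, with $q$ a power of $p$, then every tangent line has contact at least $q$ with $X$. The length of the fibers is therefore unbounded, for each fixed $p$.

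We keep Lazarsfeld's construction and treat the two difficulties separately. The obstructions to lifting his equations from a hyperplane section are killed by Frobenius. We assemble them into a map of sheaves, which vanishes by a theorem of Raynaud \cite{Ray82} and a computation with a Bezoutian. What remains is a local cohomology class $c$, supported at the points of high multiplicity of the projected surface $\{F=0\}$. We show that $F^{a}c^q=0$ for large powers $q$ of $p$, with $a/q$ well below $1$. On a plane section, which is a nodal curve, this relation contradicts a lower bound of the kind known for $F$-pure thresholds \cite{BS,HNWZ}. The comparison is favorable because long fibers force the degree of $X$ to be large.

\medskip

Section \ref{sec:proj} collects the geometric facts that we need on generic projections. In Section \ref{sec:filt} we filter the coordinate ring by the degree in the eliminated variables, state the main theorem and reduce it to two vanishing statements. The first one, which concerns equations of degree at most two in these variables, is proved in Section \ref{sec:lift}. The second one, which concerns long fibers, is proved in Section \ref{sec:long}.

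\section{Generic projections of a smooth surface}\label{sec:proj}

Throughout, $X\subset\PP^r$ is a smooth connected nondegenerate surface of degree $d$ over an algebraically closed field $k_0$ of characteristic $p>0$, and
$$m:=d-r+3 .$$
A surface in $\PP^3$ has regularity $d$, so we assume that $r\geq4$. In this section we fix a projection and describe its long fibers.

\subsection{Generic coordinates}\label{subsec:coord}

Let $x_0,\dots,x_3,y_1,\dots,y_{r-3}$ be linear forms on $\PP^r$ whose coefficients are independent indeterminates over $k_0$. Let $K$ be the field generated by these coefficients and $k$ its algebraic closure. Regularity is invariant under field extension, and we work over $k$. Set $A:=k[x_0,\dots,x_3]$ and $S:=A[y_1,\dots,y_{r-3}]$.

Let $f:X\to\PP^3$ be the finite map given by the $x_i$, let $\Pi:=\{x_3=0\}\subset\PP^3$, and let $C:=f^{-1}(\Pi)$. Then $C$ is a smooth connected nondegenerate curve in $\PP^{r-1}$, whose genus is denoted by $g$. The following facts hold in every characteristic.
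\begin{itemize}
\item A general projection of $C$ to $\PP^3$ is an embedding, and a general projection to $\PP^2$ is birational onto a nodal curve \cite[IV.3]{Har}.
\item The curve $C$ is not strange \cite[IV.3.9]{Har}, so its general hyperplane section is in linearly general position \cite{Rat}.
\end{itemize}
In particular $f$ is birational onto a surface $X'=\{F=0\}$ of degree $d$, and $X'\cap\Pi$ is nodal. Thus $X'$ has only finitely many points of multiplicity at least three.

\subsection{Long fibers}

The center of $f$ is the linear space $\Lambda:=\{x_0=\dots=x_3=0\}$, which is generic over $k_0$ and disjoint from $X$.

\begin{lem}\label{lem:fiber}
Let $z$ be a point of multiplicity $\ell\geq4$ on $X'$. Then $f^{-1}(z)$ has length $\ell$ and is contained in a line.
\end{lem}

\begin{proof}
If a subscheme of a fiber spans a $\PP^i$, then $\Lambda$ contains a hyperplane of this $\PP^i$. This is a condition of codimension $3i$ on $\Lambda$. Hence the $\PP^i$ belongs to no family defined over $k_0$ of dimension less than $3i$. Applied to tangent planes, this shows that all fibers are curvilinear. So $\mf_z$ generates a parameter ideal at each point of $f^{-1}(z)$, and the length of $f^{-1}(z)$ is the multiplicity $\ell$.

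There is nothing more to prove if $r=4$. Let $r\geq5$, choose subschemes $\zeta_1\subset\dots\subset\zeta_\ell=f^{-1}(z)$ with $\zeta_i$ of length $i$, and suppose that $\zeta_i$ is the first one which is not collinear. Recall that $\Hilb^iX$ is irreducible of dimension $2i$ \cite{Fog}.

If $i=3$, then $\zeta_3$ spans a plane, so it is a generic point of $\Hilb^3X$. By general position, this plane meets $X$ exactly in $\zeta_3$. Then $\zeta_4$ spans a $\PP^3$, which is impossible since $8<9$.

Suppose that $i\geq4$. A general secant line meets $X$ in a scheme of length two. So the lines not contained in $X$ that meet it in length at least three form a family of dimension at most three. The plane spanned by $\zeta_i$ contains such a line $L$. It is determined either by a point of $X\setminus L$, or by a point $x\in L\cap X$ and a one-dimensional quotient of the two-generated ideal $I_L\Oc_{X,x}$. These planes form a family of dimension at most $5<6$, a contradiction.
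\end{proof}

\begin{prop}\label{prop:degree}
If $X'$ has a point of multiplicity $\ell\geq4$, then
$$\frac{r-3}{d}\leq\frac{12}{(\ell+1)(\ell+2)} .$$
\end{prop}

\begin{proof}
Consider the lines not contained in $X$ that meet it in length at least $\ell$. Choose an irreducible component of this family, defined over $k_0$, that contains the line of Lemma \ref{lem:fiber}. Let $W$ be the closure of the union of its members. Since $W$ meets $\Lambda$, it has dimension four and the component has dimension three. The lines that are secant to a given curve of $X$, or tangent to $X$ at a point of that curve, form a family of dimension at most two. Hence $W$ contains $X$ and is nondegenerate.

Taking successive general hyperplane sections, and using $h^0(\Oc_C(i))\leq id+1$, we get the following bounds on Hilbert functions:
$$h_W(t)\geq\binom{t+4}{4}+(r-4)\binom{t+3}{4},\qquad h_X(t)\leq d\binom{t+1}{2}+t+1 .$$
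A form of degree $\ell-1$ that vanishes on $X$ vanishes on $W$, so $h_W(\ell-1)\leq h_X(\ell-1)$. As $\binom{\ell+3}{4}-\ell\geq\binom{\ell+2}{4}$, this gives $(r-3)\binom{\ell+2}{4}\leq d\binom{\ell}{2}$.
\end{proof}

\subsection{Surfaces on a quadric}

One case will have to be set aside. The next lemma is classical, and we include a proof that is valid in all characteristics.

\begin{lem}\label{lem:quadric}
Assume that $r=4$. If $X$ lies on a quadric, then $H^1(\Ic_X(t))=0$ for all $t$. If $d\geq5$ and $C$ lies on a quadric, then so does $X$.
\end{lem}

\begin{proof}
A quadric containing $X$ is irreducible, hence normal. Let $R$ be its coordinate ring and $\mathfrak p\subset R$ the ideal of $X$. If the quadric is smooth, then $R$ is factorial and $X$ is a complete intersection. Otherwise $R=R'[x]$ with $R'$ normal. Then $\mathfrak p\simeq M\otimes_{R'}R$ for a reflexive $R'$-module $M$, so $\mathfrak p$ has depth at least three at the irrelevant ideal $\mf$. It follows that $H^1_\mf(R/\mathfrak p)=0$.

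For the second assertion, take two general hyperplane sections $h=0$ and $h'=0$. Each lies on an irreducible quadric. These quadrics cut the same conic on the plane $h=h'=0$, because $d\geq5$. After scaling, they are the restrictions of a single quadratic form $Q$. On $X$ we have $Q=\tau hh'$ for a constant $\tau$, and $Q-\tau hh'\neq0$.
\end{proof}

\section{Filtration of the coordinate ring}\label{sec:filt}

We now sort the equations of $X$ according to their degree in the variables $y_a$, and we explain which vanishing statements imply the regularity bound.

\subsection{Leading forms}

Set $\Ac:=f_*\Oc_X$. The monomials $y^\alpha$ define maps
$$\Fc_j:=\bigoplus_{|\alpha|\leq j}\Oc_{\PP^3}(-|\alpha|)\longrightarrow\Ac .$$
Let $\Ac_j$ be the image of $\Fc_j$, and set $\Qc_j:=\Ac_j/\Ac_{j-1}$. We have $\Ac_j=\Ac$ for $j\gg0$. The fibers over $\Pi$ have length at most two, so $\Ac_1=\Ac$ along $\Pi$. Therefore, for $j\geq2$, the support of $\Qc_j$ is finite and disjoint from $\Pi$.

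The sheaf $\Qc_j$ is a quotient of $\bigoplus_{|\alpha|=j}\Oc(-j)\,y^\alpha$. The kernel is the sheaf associated with the $A$-module $M_j$ of parts of $y$-degree $j$ of those elements of $I_X$ that have $y$-degree at most $j$. For a single variable $y$, these are Green's partial elimination ideals \cite{Gre}.

\begin{defn}
For $j\geq2$, we say that $(\mathrm S_j)$ holds if the map $\bigoplus_{|\alpha|=j}A_{m-1-j}\,y^\alpha\to H^0(\Qc_j(m-1))$ is surjective.
\end{defn}

\begin{lem}\label{lem:derivative}
For all $a$, $i$ and $j$, the operator $y_a\,\partial/\partial x_i$ maps $M_{j-1}$ into $M_j$. The same holds for the associated sheaves.
\end{lem}

\begin{proof}
The modules $M_j$ are defined over $K$. There is a $k_0$-derivation of $K$ which, acting on coefficients in the original coordinates, sends $x_i$ to $y_a$ and kills the other generic coordinates. It preserves the ideal of $X$. It sends $P(x,y)$ to the sum of $y_a\,\partial P/\partial x_i$ and of a polynomial whose $y$-degree is at most that of $P$. This proves the first assertion. The second follows from the Leibniz rule, since $y_aM_{j-1}\subset M_j$.
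\end{proof}

\subsection{Two syzygy sheaves}\label{subsec:syz}

The construction in this paragraph is that of \cite{Laz}. For $j=1,2$, let $E_j$ be the kernel of $\Fc_j\to\Ac$, let $e_j$ be its rank, and set $G_j:=E_j^*(-2)$. These sheaves are reflexive, and locally free outside a finite set disjoint from $\Pi$. We have $c_1(G_j)=d-2-(r-3)=m-2$. Hence there is a map
\begin{equation}\label{eq:wedge}
\Wedge^{e_j-1}G_j\longrightarrow E_j(m)
\end{equation}
which is an isomorphism along $\Pi$. Since $\Ac/\Ac_j$ has finite length, duality gives an exact sequence
\begin{equation}\label{eq:dual}
0\to\Fc_j^*(-2)\to G_j\to f_*\omega_X(2)\to0 .
\end{equation}

\begin{lem}\label{lem:plane}
For $j=1,2$, the bundle $G_j|_\Pi$ is $0$-regular. For $t\geq0$ we have $H^1(E_j|_\Pi(m+t))=0$, and the map
$$A_t\otimes\Wedge^{e_j-1}H^0(G_j|_\Pi)\longrightarrow H^0(E_j|_\Pi(m+t))$$
is surjective.
\end{lem}

\begin{proof}
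We have $H^1(E_j|_\Pi)=0$ because $C$ is connected, and $H^0(E_j|_\Pi(1))=0$ because $C$ is nondegenerate. By Serre duality, $G_j|_\Pi$ is $0$-regular. Let $L:=H^0(G_j|_\Pi)\otimes\Oc_\Pi$, and let $\Kc$ be the kernel of $L\to G_j|_\Pi$. It is $1$-regular, so its divided square $\Gamma^2\Kc$ is a quotient of a sum of copies of $\Oc_\Pi(-2)$. Thus $H^1(\Kc(t))$, $H^2(\Kc(t))$ and $H^2(\Gamma^2\Kc\otimes\Oc(t))$ vanish for $t\geq0$. With $n=e_j-1$, both remaining assertions follow from the exact sequence
\[\Gamma^2\Kc\otimes\Wedge^{n-2}L\to\Kc\otimes\Wedge^{n-1}L\to\Wedge^nL\to\Wedge^nG_j|_\Pi\to0 .\qedhere\]
\end{proof}

\subsection{The main result}

\begin{thm}\label{thm:main}
Let $X\subset\PP^r$ be a smooth connected nondegenerate surface of degree $d$ over an algebraically closed field of characteristic $p>0$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $p\geq11$;
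\item[(b)] $d\geq300(r-3)$, and either $p\geq5$ or $p$ does not divide $d-r+3$.
\end{itemize}
Then $\reg X\leq d-r+3$.
\end{thm}

\begin{proof}
The curve $C$ is $m$-regular by \cite{GLP}. The restriction sequence and Serre vanishing give $H^2(\Ic_X(m-2))=H^3(\Ic_X(m-3))=0$. It remains to show that $S_{m-1}\to H^0(\Ac(m-1))$ is surjective. By Lemma \ref{lem:quadric} we may assume, if $r=4$, that $X$ lies on no quadric.

Theorem \ref{thm:lift} below gives $H^1(E_2(m-1))=0$, so the image of $S_{m-1}$ contains $H^0(\Ac_2(m-1))$. By Lemma \ref{lem:plane}, the map $H^2(E_1(t-1))\to H^2(E_1(t))$ is injective for $t\geq m$. Hence $H^1(\Ac_1(m-1))=H^2(E_1(m-1))=0$, and $(\mathrm S_2)$ holds. By Theorem \ref{thm:long} below, $(\mathrm S_j)$ then holds for all $j\geq3$. Since the sheaves $\Qc_j$ have finite support, $S_{m-1}$ surjects onto $H^0((\Ac/\Ac_2)(m-1))$.
\end{proof}

\section{Lifting equations from a hyperplane section}\label{sec:lift}

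This section proves the following statement, which requires no condition on $p$.

\begin{thm}\label{thm:lift}
Assume that $r\geq5$, or that $r=4$ and $X$ lies on no quadric. Then $H^1(E_2(m-1))=0$.
\end{thm}

We keep this assumption until the end of the section, and we write $G:=G_2|_\Pi$ and $e:=e_2\geq3$. Restricting \eqref{eq:dual} gives
\begin{equation}\label{eq:dualplane}
0\to\Fc_2^*(-2)|_\Pi\to G\to f_*\omega_C(1)\to0 .
\end{equation}
If some section of $G$ does not lift to $\PP^3$, we shall see that $\omega_C$ has sections of negative degree. We first show that they span a large part of $G$.

\subsection{Preliminaries on space curves}

Let $D\subset\PP^3$ be a smooth connected curve of degree $d$, and let $f:D\to\PP^2$ be the projection from a generic point $o$. Choose a linear form $y$ with $y(o)\neq0$. Let $E_D$ be the kernel of the map $\Oc\oplus\Oc(-1)\oplus\Oc(-2)\to f_*\Oc_D$ given by $1,y,y^2$, and set $G_D:=E_D^*(-2)$. This bundle has rank three and degree $d-3$, and it fits in a sequence like \eqref{eq:dualplane}.

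\begin{lem}\label{lem:bezout}
Suppose that $D$ lies on no quadric, and that $H^0(\omega_D(-2\mu))\neq0$ for some $\mu\geq1$. Then $G_D(-\mu)$ is generated by its global sections at the generic point of $f(D)$.
\end{lem}

\begin{proof}
The determinant of three sections is a form of degree $d-3-3\mu<d$. So it suffices to prove generation at the generic point of $\PP^2$. Suppose that this fails. Then some nonzero section of a twist of $E_D$ is orthogonal to $H^0(G_D(-\mu))$. It is a form $P\in I_D$ of degree at most two in $y$, which we take to be defined over the field of definition of $o$.

Let $P'$ be the corresponding form for a second, independent, generic point $o'$. An irreducible common factor of $P$ and $P'$ is defined over the ground field. It does not vanish at $o$, so its degree equals its degree in $y$, which is at most two. Hence it does not vanish on $D$. Let $H=\{h=0\}$ be a generic plane through $o$ and $o'$, and set $\Gamma:=D\cap H$. By what precedes, the points of $\Gamma$ are isolated in $H\cap\{P=P'=0\}$.

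Choose affine coordinates $(u,y)$ on $H$ such that $o$ and $o'$ are the points at infinity of the lines $u=0$ and $y=0$. Then $P(u,y)$ has degree at most two in $y$, and $P'(u,y)$ has degree at most two in $u$. For $\gamma=(u_\gamma,y_\gamma)\in\Gamma$, write
\begin{equation}\label{eq:bezout}
P=(u-u_\gamma)\sigma_\gamma+(y-y_\gamma)L_\gamma,\qquad P'=(u-u_\gamma)L'_\gamma+(y-y_\gamma)\sigma'_\gamma,
\end{equation}
where $\sigma_\gamma:=P(u,y_\gamma)/(u-u_\gamma)$ and $\sigma'_\gamma:=P'(u_\gamma,y)/(y-y_\gamma)$. We view the coefficients of these four polynomials as functions of $\gamma$.

Let $V_i\subset k^\Gamma$ be the image of $H^0(\Oc_D(i))$, after dehomogenization. The coefficients of $L_\gamma$ and $L'_\gamma$ are affine functions of $\gamma$, so they lie in $V_\mu$. We claim that this is also true for $\sigma_\gamma$ and $\sigma'_\gamma$. An element $w\in H^0(\omega_D(1-\mu))$ lifts to a section $s_w$ of $G_D(-\mu)$. Put $\rho_\gamma(w):=\Res_\gamma(w/h)$. On the line $h=0$ of $\PP^2$, the value of $s_w$ on $y^i$ is a rational section of $\Oc(i-2-\mu)$, with simple poles at the points $u_\gamma$ and residues $\rho_\gamma(w)y_\gamma^i$. This line bundle has negative degree, so the value is $\sum_\gamma\rho_\gamma(w)y_\gamma^i/(u-u_\gamma)$. The relation $s_w(P)=0$ therefore reads $\sum_\gamma\rho_\gamma(w)\sigma_\gamma=0$. By Serre duality, $V_\mu$ is the orthogonal of the vectors $(\rho_\gamma(w))_\gamma$. This proves the claim for $\sigma_\gamma$, and the case of $\sigma'_\gamma$ is symmetric.

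It follows that the coefficients of the Bezoutian $\Delta_\gamma:=\sigma_\gamma\sigma'_\gamma-L_\gamma L'_\gamma$ lie in $V_{2\mu}\subset V_{2\mu+1}$. A nonzero $\eta\in H^0(\omega_D(-2\mu))$, defined over the ground field, has no zero on $\Gamma$. The residue theorem, applied to $\eta/h$, gives a relation
$$\sum_{\gamma\in\Gamma}\rho_\gamma\Delta_\gamma=0\qquad\text{with all }\rho_\gamma\neq0 .$$
Consider this relation in the Artinian local ring of $k[u,y]/(P,P')$ at a point $\gamma_0\in\Gamma$. By \eqref{eq:bezout} and Cramer's rule, $\Delta_\gamma$ vanishes there for $\gamma\neq\gamma_0$. But $\Delta_{\gamma_0}$ is the determinant of a matrix expressing the regular sequence $P,P'$ in terms of generators of the maximal ideal, so it generates the socle \cite[\S2.3]{BH}. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:rank}
If $H^0(\omega_C(-2\mu))\neq0$ for some $\mu\geq1$, then $H^0(G(-\mu))$ spans a subspace of dimension at least three in the fiber of $G(-\mu)$ at the generic point of $f(C)$.
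\end{cor}

\begin{proof}
We have $2d\leq2g-2\leq d(d-3)$, so $d\geq5$ and $g\geq2$. The forms $x_0,x_1,x_2,y_1$ embed $C$ as a curve $D\subset\PP^3$. If $r=4$, then $D$ lies on no quadric by Lemma \ref{lem:quadric}. The same holds if $r\geq5$. Indeed $D$ is then not linearly normal, whereas a smooth connected curve of positive genus on an irreducible quadric surface is linearly normal. By \eqref{eq:dualplane}, the natural map $G\to G_D$ sends $H^0(G(-\mu))$ onto $H^0(G_D(-\mu))=H^0(\omega_C(1-\mu))$. We conclude by Lemma \ref{lem:bezout}.
\end{proof}

\subsection{Sections that come from Frobenius}

Fix a power $q=p^N$, with $N\geq1$, such that $H^1(\Oc_X(-q))=0$. Consider the vector bundles
$$\Bc:=\Fr^N_*\Oc_C/\Oc_C,\qquad\Bc':=\mathcal Hom(\Bc,\omega_C)=\ker(\Fr^N_*\omega_C\to\omega_C)$$
on $C$. For $i\geq0$, the space $H^0(\Bc(-i))$ is the kernel of Frobenius $H^1(\Oc_C(-i))\to H^1(\Oc_C(-qi))$. The next lemma is standard.

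\begin{lem}\label{lem:B}
Suppose that $H^0(\Bc(-\mu))\neq0$ for some $\mu\geq1$. Then $H^0(\omega_C(-2\mu))\neq0$ and $\Hom(\Bc'(1),\Bc(-1))=0$.
\end{lem}

\begin{proof}
The bundle $\Bc$ has a filtration with quotients $\Fr^i_*\Bc_1$, where $\Bc_1=\Fr_*\Oc_C/\Oc_C\subset\Fr_*\omega_C$. Hence $H^0(\omega_C(-p^{i+1}\mu))\neq0$ for some $i$. This gives the first assertion, and $g\geq2$. By Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{Ray82}, $H^0(\Bc_1\otimes L)=0$ for a general line bundle $L$ of degree zero. The same then holds for $\Bc$. By Riemann--Roch, every subsheaf of $\Bc$ has slope at most $g-1$. Dually, every quotient bundle of $\Bc'$ has slope at least $g-1$. The second assertion follows.
\end{proof}

Pulling back \eqref{eq:dualplane} along the trace $\Fr^N_*\omega_C\to\omega_C$, we obtain a sheaf $G'$ on $\Pi$ and an exact sequence
\begin{equation}\label{eq:Gprime}
0\to f_*\Bc'(1)\to G'\to G\to0 .
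\end{equation}
Let $U\subset H^0(G)$ be the image of $H^0(G')$. Serre duality on $C$ gives $(H^0(G)/U)^*=H^0(\Bc(-1))$.

\begin{lem}\label{lem:U}
The sheaf $G'$ is $0$-regular. The sections in $U$ generate $G$ and lift to sections of $G_2$.
\end{lem}

\begin{proof}
The connecting map $H^0(G(-1))\to H^0(\omega_C)\to H^1(\Bc')$ is surjective, since $H^0(\Bc)\to H^1(\Oc_C)$ is injective. As $G$ is $0$-regular, so is $G'$. In particular $U$ generates $G$.

By \eqref{eq:dual}, a section of $G$ lifts to $G_2$ as soon as its image in $H^0(\omega_C(1))$ lifts to $H^0(\omega_X(2))$. This happens if it is orthogonal to the image of $H^1(\Oc_X(-1))$ in $H^1(\Oc_C(-1))$. By the choice of $q$, that image is contained in $H^0(\Bc(-1))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lift}}

We show that every section of $E_2|_\Pi(m)$ lifts to $\PP^3$. By Lemma \ref{lem:plane}, the same will then hold in all degrees $t\geq m$. The maps $H^1(E_2(t-1))\to H^1(E_2(t))$ will be injective for $t\geq m$, and the theorem will follow from Serre vanishing.

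Let $\lambda$ be a linear form on $H^0(E_2|_\Pi(m))=H^0(\Wedge^{e-1}G)$ that kills the sections which lift. Consider the following assertion:
\begin{itemize}
\item[$(\ast_i)$] $\lambda(w_1\wedge\dots\wedge w_{e-1})=0$ whenever at most $i$ of the sections $w_a\in H^0(G)$ lie outside $U$.
\end{itemize}
It holds for $i=0$, by Lemma \ref{lem:U} and \eqref{eq:wedge}. By Lemma \ref{lem:plane}, it suffices to prove $(\ast_{e-1})$. We may assume that $U\neq H^0(G)$, that is, $H^0(\Bc(-1))\neq0$. Let $\mu\geq1$ be maximal with $H^0(\Bc(-\mu))\neq0$.

\medskip

Assume $(\ast_i)$, with $0\leq i\leq e-2$. Set $\Hc_a:=G$ for $a\leq i$ and $\Hc_a:=G'$ for $i<a\leq e-2$. For $w_a\in H^0(\Hc_a)$, the form $\lambda(w_1\wedge\dots\wedge w_{e-2}\wedge-)$ on $H^0(G)$ kills $U$. It thus defines an element $\xi(w_1,\dots,w_{e-2})$ of $H^0(\Bc(-1))$. We claim that $\xi$ is induced by a map of sheaves
$$\psi:\Hc_1\otimes\dots\otimes\Hc_{e-2}\longrightarrow f_*\Bc(-1).$$
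Each $\Hc_a$ is $0$-regular, so it is presented by its global sections and their linear relations. It is enough to check that $\xi$ respects these relations, say in the first argument. Suppose that $\sum_bx_bw^{(b)}=0$ in $H^0(\Hc_1(1))$. The element $\sum_bx_b\,\xi(w^{(b)},w_2,\dots,w_{e-2})$ lies in $H^0(\Bc)\subset H^1(\Oc_C)$. Let $\eta\in H^0(\omega_C)$, and lift it to $\tilde\eta\in H^0(G(-1))$. The pairing of our element with $\eta$ is
$$\sum_b\lambda(w^{(b)}\wedge w_2\wedge\dots\wedge w_{e-2}\wedge x_b\tilde\eta)=0 .$$
This proves the claim. To obtain $(\ast_{i+1})$, we must show that $\psi=0$.

If $i\geq1$, then $(\ast_i)$ shows that $\xi$ vanishes when $w_1\in U$. Since $U$ generates $G$, we get $\psi=0$.

Let $i=0$. As $f|_C$ is birational, an $\Oc_\Pi$-linear map $f_*\Bc'(1)\to f_*\Bc(-1)$ is $\Oc_C$-linear, hence zero by Lemma \ref{lem:B}. In view of \eqref{eq:Gprime}, the alternating map $\psi$ factors through $\Wedge^{e-2}G$. For $s\in H^0(G(-\mu))$ and $w_a\in U$, we have
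$$\psi(s\wedge w_2\wedge\dots\wedge w_{e-2})\in H^0(\Bc(-\mu-1))=0 .$$
By Lemma \ref{lem:B} and Corollary \ref{cor:rank}, at the generic point of $f(C)$ the map $\psi$ factors through the $(e-2)$-th exterior power of a space of dimension at most $e-3$. So it vanishes there. Since $\Bc$ is torsion-free, $\psi=0$. \qed

\section{Local cohomology classes at the multiple points}\label{sec:long}

We turn to the sheaves $\Qc_j$ with $j\geq3$. They vanish in characteristic zero, and they carry the contribution of the long fibers.

\begin{thm}\label{thm:long}
Assume (a) or (b) of Theorem \ref{thm:main}, and let $j\geq3$. Then $(\mathrm S_{j-1})$ implies $(\mathrm S_j)$.
\end{thm}

In what follows $q$ denotes a varying power of $p$, and $c^q$ is the image of a cohomology class $c$ under the corresponding power of Frobenius. We need three preliminary results.

\subsection{A Brian\c{c}on--Skoda theorem for squarefree products}

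Given elements $l_1,\dots,l_n$ of a ring and $T\subset\{1,\dots,n\}$, set $l_T:=\prod_{i\in T}l_i$. Let $I_h$ be the ideal generated by the $l_T$ with $|T|=h$. The next statement says that in dimension three these ideals behave like the powers of an ideal in the Brian\c{c}on--Skoda theorem. The use of an exact subcomplex on a blow-up goes back to Lipman and Teissier \cite{LT}; see \cite{MMRS} for a derived version for ordinary powers. The last step is the usual argument of tight closure theory \cite{HH}.

\begin{prop}\label{prop:BS}
Let $(O,\mf)$ be a power series ring in three variables over $k$, and let $R\supset O$ be a domain which is finite and free over $O$. Let $l_1,\dots,l_n\in R$ be nonzero, and let $1\leq h\leq n-2$. Suppose that the image of $c\in H^3_\mf(O)$ in $H^3_\mf(R)$ is killed by $I_h$. If $\varphi\in O$ is integral over $I_{h+2}^{\,q}$, then $\varphi c^q=0$.
\end{prop}

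\begin{proof}
Let $\mathcal P$ be the poset of subsets $T$ with $h\leq|T|\leq h+2$. For $i=0,1,2$, set
$$P_i:=\bigoplus_{T_0\subsetneq\dots\subsetneq T_i\text{ in }\mathcal P}l_{T_i}R .$$
With the simplicial differential, this is a complex $P$ of free $R$-modules, and the inclusions give an augmentation $P\to R$. Since $R$ is Cohen--Macaulay, the dual complex satisfies $H^3_\mf(P^*)\subset H^3_\mf(P_0^*)$. By hypothesis, the map $R\to P^*$ therefore sends $c$ to zero in $H^3_\mf(P^*)$.

Let $\pi:Y\to\operatorname{Spec}R$ be the normalized blow-up of the product of the ideals $(l_a,l_b)$. In each local ring of $Y$, any two of the $l_a$ are comparable for divisibility. So $\Lc:=I_{h+2}\Oc_Y$ is invertible. We claim that the inclusion $\Lc\to\Oc_Y$ factors through $\pi^*P$ in the derived category of $\Oc_Y$-modules.

For $T\in\mathcal P$, let $Y_T\subset Y$ be the open set where $\Lc$ is generated by $l_{T'}$ for some $T'\supset T$ with $|T'|=h+2$. On $Y_T$ we have $\Lc\subset l_T\Oc_Y$. Replace each summand $l_{T_i}\Oc_Y$ of $\pi^*P_i$ by the extension by zero of $\Lc|_{Y_{T_i}}$. This gives a subcomplex $\Cc\subset\pi^*P$, with an augmentation $\Cc\to\Lc$. Its stalk at $y$ is the chain complex of the poset $\mathcal P_y:=\{T:y\in Y_T\}$, with coefficients in $\Lc_y$.

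The sets $T'$ for which $l_{T'}$ generates $\Lc_y$ consist of $h+2$ smallest elements for divisibility. They are thus the unions of a fixed set with the subsets of a given size of one class of associates. So they are the bases of a matroid, and $\mathcal P_y$ consists of the top three ranks of the face poset of its independence complex. Matroid complexes are Cohen--Macaulay, and so are their rank-selected subposets \cite[Chapter III, \S\S3--4]{Sta}. Hence the reduced homology of $\mathcal P_y$ vanishes in degrees less than two, and
$$\Cc_2\to\Cc_1\to\Cc_0\to\Lc\to0$$
is exact. Let $\Zc$ be the kernel of $\pi^*P_2\to\pi^*P_1$. We obtain a map from $\Lc$ to the cone of $\Zc[2]\to\pi^*P$, compatible with the maps to $\Oc_Y$. The obstruction to lifting it to $\pi^*P$ lies in $H^3(Y,\Zc\otimes\Lc^{-1})$. This group is zero, because $\Zc$ is coherent and the fibers of $\pi$ have dimension at most two. The claim is proved.

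Dually, $\Oc_Y\to\Lc^{-1}$ factors through $\pi^*P^*$. Hence $c$ maps to zero in $H^3_\mf(R\Gamma(Y,\Lc^{-1}))$. Apply Frobenius and multiply by $\varphi\in H^0(Y,\Lc^q)$. We find that $\varphi c^q$ maps to zero in $H^3_\mf(R\Gamma(Y,\Oc_Y))$. The map $O\to R\Gamma(Y,\Oc_Y)$ splits over the fraction field of $O$. So there is a nonzero $\gamma\in O$, independent of $\varphi$ and $q$, such that $\gamma\varphi c^q=0$. Replacing $(\varphi,q)$ by $(\varphi^{q'},qq')$ gives $\gamma(\varphi c^q)^{q'}=0$ for every power $q'$ of $p$. If $\varphi c^q$ were nonzero, the flatness of Frobenius on $O$ would give $\gamma\in\mf^{[q']}$ for all $q'$, which is absurd.
\end{proof}

\subsection{A bound on nodal curves}

The following estimate is obtained by differentiation, as Bhatt and Singh \cite{BS} do for smooth hypersurfaces. The nodes require one more step.

\begin{prop}\label{prop:nodal}
Let $\Phi\in k[x_0,x_1,x_2]$ define a nodal curve of degree $d\geq2$, and let $\lambda\in H^2(\PP^2,\Oc(-b))$ be nonzero. Suppose that $\Phi^a\lambda^{q_0}=0$, where $q_0$ is a power of $p$ and $a/q_0\leq\theta<1$. Then there are a power $q\geq p$ of $p$ and an integer $\nu$ such that
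$$1\leq\nu\leq\theta q\qquad\text{and}\qquad qb<(\nu+2)d .$$
\end{prop}

\begin{proof}
Among the pairs $(q,\nu)$ with $\Phi^\nu\lambda^q=0$ and $\nu\leq\theta q$, choose one with $q$ minimal, and then with $\nu$ minimal. Frobenius is injective on $\bigoplus_tH^2(\PP^2,\Oc(t))$. Hence $\nu\geq1$, $q\geq p$, and $p$ does not divide $\nu$.

View $\lambda^q$ as a linear form on the polynomials of degree $qb-3$. It kills the multiples of $\Phi^\nu$. Being a $p$-th power, it also kills all partial derivatives. Put $n:=qb-3-(\nu-1)d$, and set $\alpha(P):=\lambda^q(P\Phi^{\nu-1})$ for $P$ of degree $n$. Then $\alpha\neq0$, and $\alpha$ kills the multiples of $\Phi$ and of its partial derivatives $\Phi_i$. It suffices to derive a contradiction from $n\geq3d-4$.

Choose coordinates such that the line $x_2=0$ is transversal to the curve, and let $Y:=\{\Phi_0=\Phi_1=0\}$. The scheme $Y$ meets the curve only at the nodes, which are reduced points of $Y$. So $Y$ is a finite complete intersection, and it imposes independent conditions on forms of degree at least $2d-4$. Since $n-d\geq2d-4$, the ideal $(\Phi,\Phi_0,\Phi_1)$ agrees in degree $n$ with the ideal of the nodes. Thus $\alpha(P)=\sum_z\alpha_zP(z)$, where $z$ runs over the nodes and $x_2(z)=1$.

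Fix $z$ with $\alpha_z\neq0$. Take $P$ of degree $n$ equal to $1$ at $z$ and to $0$ on the rest of $Y$. Then $P\Phi=a_0\Phi_0+a_1\Phi_1$ for some forms $a_0,a_1$, and
$$0=\lambda^q\big(\partial_0(a_0\Phi^{\nu-1})+\partial_1(a_1\Phi^{\nu-1})\big)=\alpha\big(\partial_0a_0+\partial_1a_1+(\nu-1)P\big).$$
At any node, write $\Phi=uv+\cdots$ in affine coordinates. Comparing the terms of order at most two in $P\Phi=a_0\Phi_0+a_1\Phi_1$ shows that the divergence $\partial_0a_0+\partial_1a_1$ has the same value as $P$ at that node. We get $\nu\alpha_z=0$, a contradiction.
\end{proof}

\subsection{Splitting the projected surface}

Let $\af_j\subset\Oc_{\PP^3}$ be the annihilator of $\Qc_j$. We now compare it with ideals of squarefree products.

\begin{prop}\label{prop:split}
Let $j\geq3$, and let $Z$ be a subset of the support of $\Qc_j$. There is an ideal $J\subset A$, generated by forms of degree $d$, with the following properties. Let $z\in Z$, let $n$ be its multiplicity on $X'$, and let $O$ be the completed local ring of $\PP^3$ at $z$. Then:
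\begin{itemize}
\item[(i)] $n>j$, and $z$ is an isolated point of $V(J)$;
\item[(ii)] there are a domain $R$, finite and free over $O$, and nonzero elements $l_1,\dots,l_n\in R$ such that
$$FR=I_n,\qquad JR\subset I_{n-2},\qquad I_{n-j}\subset\af_jR;$$
\item[(iii)] the ideal $\af_jO$ contains an element of order at most $n-j$.
\end{itemize}
\end{prop}

\begin{proof}
Choose general linear coordinates $t_0,\dots,t_3$ on $\PP^3$, and let $\mathbb G_m$ act on them with weights $0,1,2,3$. Write
$$F(t_0,\tau t_1,\tau^2t_2,\tau^3t_3)=\sum_i(\tau-1)^iF_{(i)},\qquad J:=(F_{(0)},F_{(1)},F_{(2)}).$$
Through a point $x$ of the torus $t_0t_1t_2t_3\neq0$ passes an orbit, which is an open subset of a twisted cubic. The point $x$ lies in $V(J)$ if and only if the length three subscheme of this orbit at $x$ lies in $X'$. Fix $x$ and vary the coordinates. This subscheme then runs through the four-dimensional homogeneous space of non-collinear curvilinear schemes of length three at $x$. So the condition has codimension at least two if $x$ is a smooth point of $X'$, and at least one if $x$ is a double point. For general coordinates, $V(J)$ is therefore finite in the torus. We may also assume that $Z$ lies in the torus, that the orbit through each $z\in Z$ meets $X'$ there with the multiplicity of $z$, and that a general orbit is transversal to $X'$.

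On the torus, use the coordinate $t_1/t_0$ and the two invariants $t_0t_2/t_1^2$ and $t_0^2t_3/t_1^3$. Centering them at $z$, we get $O=k[[t,u_1,u_2]]$. The ideal $JO$ is generated by $F$ and its first two Hasse derivatives in $t$. Up to a unit, $F$ is a separable Weierstrass polynomial of degree $n$ in $t$. Let $R_0$ be the integral closure of $k[[u_1,u_2]]$ in a splitting field. It is a normal local domain of dimension two, hence finite and free over $k[[u_1,u_2]]$. Set $R:=R_0[[t]]$ and $l_i:=t-\tau_i$, where $\tau_1,\dots,\tau_n$ are the roots.

The algebra $\Ac_z\otimes R$ is free over $R_0$, and it is generically split because $f$ is birational. It therefore embeds in $R_0^n$, with $t$ mapping to $(\tau_1,\dots,\tau_n)$. Let $(y_{a,1},\dots,y_{a,n})$ be the image of the dehomogenized coordinate $y_a$. For every subset $T$ and all indices $a_i$, we have
$$l_T\prod_{i\notin T}(y_{a_i}-y_{a_i,i})=0\quad\text{in }\Ac_z\otimes R,$$
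since each component vanishes. Thus $l_T$ annihilates $\Qc_{n-|T|}\otimes R$. Taking $T$ empty shows that $\Ac_{n-1}=\Ac$ at $z$, so $n>j$. In particular $z\in V(J)$, and (i) holds. Taking $|T|=n-j$ and using flatness, we get $I_{n-j}\subset\af_jR$. The inclusion $JR\subset I_{n-2}$ is the Leibniz rule, which completes (ii). Finally, reduction modulo the maximal ideal of $R_0$ gives $t^{n-j}\in\af_jk[[t]]$, whence (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:long}}

Suppose that $(\mathrm S_{j-1})$ holds and that $(\mathrm S_j)$ fails. Put
$$s:=m-1-j,\qquad b:=s+4,\qquad\delta:=1-\frac bd=\frac{r+j-6}{d}.$$
There is a nonzero linear form $\chi$ on $H^0(\Qc_j(m-1))$ that kills all the spaces $A_sy^\alpha$. Choose $\alpha$ such that $c:=\chi(-\cdot y^\alpha)$ is nonzero. Then $c$ is a linear form on $H^0((\Oc/\af_j)(s))$ that kills $A_s$. Let $Z$ be its support, and let $\ell$ be the largest multiplicity of $X'$ at a point of $Z$.

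\medskip

\noindent\textit{Step 1: $p$ divides $b$, and $\ell\geq p+j$.}
By Lemma \ref{lem:derivative}, the composition of $\chi$ with $y_a\,\partial/\partial x_i$ is a linear form on $H^0(\Qc_{j-1}(m-1))$. It kills the spaces $A_{s+1}y^\beta$, so it is zero by $(\mathrm S_{j-1})$. Hence $c$ kills the partial derivatives of all germs of sections of $\Oc(s+1)$. Euler's identity $\sum_i\partial(x_iP)/\partial x_i=bP$, for $P$ of degree $s$, shows that $p$ divides $b$.

At a point of $Z$, the largest ideal killed by $c$ is proper and stable under the affine partial derivatives. Such an ideal has no element of order less than $p$. It contains $\af_j$, so $\ell-j\geq p$ by Proposition \ref{prop:split}(iii).

\medskip

\noindent\textit{Step 2: a power of $F$ kills $c^q$.}
Let $\theta$ be a real number such that
\begin{equation}\label{eq:theta}
0<\theta<1-\delta\qquad\text{and}\qquad\delta\ell+2(1-\delta-\theta)<j-2 .
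\end{equation}
By local duality, $c$ is an element of $H^3_Z(\Oc_{\PP^3}(-b))$. It is killed by $\af_j$, and its image in $H^3(\PP^3,\Oc(-b))=A_s^*$ is zero. We claim that $F^ac^q=0$ for $q\gg0$, where $a:=\lfloor\theta q\rfloor$.

Choose $\tau>0$ slightly smaller than $1-\delta-\theta$, so that $(1-\theta-\tau)\ell+2\tau<j-2$. Put $N:=\lfloor\tau q\rfloor$. Take $J$ as in Proposition \ref{prop:split}, and use the notation of that proposition at a point $z\in Z$. Since $n\leq\ell$, for $q\gg0$ we have
$$a+N\leq q,\qquad an+N(n-2)\geq q(n-j+2).$$
Let $v$ be a discrete valuation which is nonnegative on $R$. Then $v(I_h)$ is the sum of the $h$ smallest values $v(l_i)$. It is a convex nondecreasing function of $h$ that vanishes at $0$. Therefore
$$v(F^aJ^N)\geq a\,v(I_n)+N\,v(I_{n-2})\geq q\,v(I_{n-j+2}).$$
So $F^aJ^N$ is integral over $I_{n-j+2}^{\,q}$. Proposition \ref{prop:BS}, with $h=n-j$, shows that $J^N$ kills $F^ac^q$.

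The points of $Z$ are isolated in $V(J)$. Hence $F^ac^q$ is a linear form on $H^0((\Oc/J^N\Oc)(t))$, where $t:=qb-ad-4$. Its image in $H^3(\PP^3,\Oc(-t-4))$ is zero, so it kills $A_t$. Since $J$ is generated in degree $d$, the difference $\reg(J^N)-dN$ is bounded above \cite{CHT,Kod}. On the other hand, $t-dN\geq qd(1-\delta-\theta-\tau)-4$ tends to infinity. For $q\gg0$, the space $A_t$ therefore surjects onto $H^0((\Oc/J^N\Oc)(t))$, and the claim follows.

\medskip

\noindent\textit{Step 3: restriction to $\Pi$.}
Let $\Omega:=\PP^3\setminus Z$. For every $t$, the space $H^2(\Omega,\Oc(t))$ is the kernel of $H^3_Z(\Oc(t))\to H^3(\PP^3,\Oc(t))$. The form $x_3$ is invertible along $Z$, and $c/x_3^i$ lies outside this kernel for $i\gg0$, by Serre vanishing for $\af_j$. Let $i\geq0$ be maximal such that $c/x_3^i\in H^2(\Omega,\Oc(-b-i))$. This class is not a multiple of $x_3$ in the cohomology of $\Omega$. So its restriction $\lambda\in H^2(\Pi,\Oc(-b-i))$ is nonzero.

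By Step 2, $F^a\lambda^q=0$ for $q\gg0$. We may thus apply Proposition \ref{prop:nodal} to $F|_\Pi$. For every $\theta$ satisfying \eqref{eq:theta}, we obtain a power $q\geq p$ of $p$ and an integer $\nu$ with
\begin{equation}\label{eq:final}
1\leq\nu\leq\theta q\qquad\text{and}\qquad1-\delta<\frac{\nu+2}{q}.
\end{equation}
In particular $1-\delta-\theta<2/q$.

\medskip

\noindent\textit{Step 4: the choice of $\theta$.}
Put $\kappa:=(r-3)/d$. We have $\delta\leq(j-2)\kappa\leq\kappa\ell$, and $\kappa\leq12/((\ell+1)(\ell+2))$ by Proposition \ref{prop:degree}.

Assume (a). Then $\ell\geq14$ by Step 1, so that $\kappa\leq0.05$, $\kappa\ell\leq0.7$ and $\kappa(\ell-2)\leq0.6$.
\begin{itemize}
\item If $j\geq4$, take $\theta=0.8-\delta$. Then \eqref{eq:theta} holds, since $0.7(j-2)+0.4<j-2$. But \eqref{eq:final} gives $0.2<2/11$, which is false.
\item If $j=3$, then $\delta=\kappa$. Take $\theta=0.81$. Then \eqref{eq:theta} holds, since $\kappa(\ell-2)+0.38<1$. Now \eqref{eq:final} gives $0.14<2/q$, so $q$ is $11$ or $13$. Accordingly $(\nu+2)/q$ is at most $10/11$ or $12/13$. Both are less than $0.95\leq1-\delta$, which contradicts \eqref{eq:final}.
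\end{itemize}

Assume (b). Then $(\kappa\ell)^2<12\kappa\leq1/25$, so $\kappa\ell<1/5$.
\begin{itemize}
\item If $j\geq4$, take $\theta=1/4-\delta$. Then \eqref{eq:theta} holds, since $(j-2)/5+3/2<j-2$. In \eqref{eq:final} we get both $q>4$ and $3/4<2/q$, which is impossible.
\item If $j=3$, then $p$ divides $b=d-r+3$ by Step 1, so $p\geq5$. Take $\theta=3/5-\delta$. Then \eqref{eq:theta} holds, and \eqref{eq:final} gives $q<5$, which is false.
\end{itemize}
This proves Theorem \ref{thm:long}, and completes the proof of Theorem \ref{thm:main}. \qed

\begin{rem}
Hypotheses (a) and (b) are used only in Step 4. For $j=3$, condition \eqref{eq:theta} forces $\theta>1/2$, and \eqref{eq:final} then gives no contradiction when $p$ is $2$ or $3$. We do not know whether the bound holds for every smooth surface when $p\leq7$.
\end{rem}

\end{document}
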